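\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Sym{\mathbb{S}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\X{\mathcal{X}}
\def\Eq{\mathcal{E}}
\def\Tp{\mathcal{T}}
\def\Orb{\mathcal{O}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\op}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{\bf Consistency of the Truncated Incremental SVD:\\ a Necessary and Sufficient Condition}
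\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The truncated incremental singular value decomposition ($ISVD$) processes a data stream by adding each observation to a matrix of rank $k$ and keeping the best rank $k$ approximation of the sum. It is a standard method for principal component analysis, although it is known to fail for some distributions. We determine exactly when it is consistent for i.i.d.\ data with an invertible second moment matrix $\Sigma$. If the data are not carried by the union of two orthogonal proper subspaces, the normalized iterates $a.s.$ approach the best rank $k$ approximations of $\Sigma$, from every starting value. If they are, and if the eigenvalues of $\Sigma$ satisfy $\lambda_k>\lambda_{k+1}$, the procedure can fail with positive probability. The proof treats the recursion as a stochastic approximation ($SA$) algorithm, whose unstable equilibria may receive no noise in any unstable direction. We rule them out by permuting a few observations and computing Lie brackets. Finally, under a fourth moment condition, we exhibit a phase transition: a Central Limit Theorem ($CLT$) holds at rate $\sqrt n$ if $\lambda_{k+1}<\lambda_k/2$, whereas the error is $a.s.$ of exact order $n^{-(1-\lambda_{k+1}/\lambda_k)}$ if $\lambda_{k+1}>\lambda_k/2$.
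\end{abstract}

\noindent{\em AMS classification:} 62L20, 62H25; secondary: 60F15, 65F55.

\section{Introduction}

This paper is devoted to the long run behavior of the truncated $ISVD$, also called incremental $PCA$. This one-pass method was developed in~\cite{LevLin,Bra} and underlies, for instance, the visual tracker of~\cite{Ros}. It has no step to tune and its memory is linear in the dimension. It performed best among the streaming methods compared in~\cite{ACLS}; see also the surveys~\cite{CarDeg,BCL}.

Let us describe it. Fix integers $1\le k<d$ and a block size $b\ge1$. Let $X$, $X_{n,j}$ ($n\ge1$, $1\le j\le b$) be i.i.d.\ random vectors in $\R^d$ with law $\mu$, and let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\Sigma=\E[XX^t]$. For a symmetric matrix $M$, let $[M]_k$ be obtained by setting its $d-k$ smallest eigenvalues to $0$, ties being broken by any fixed Borel rule. Starting from a deterministic positive semidefinite matrix $C_0$ of rank at most $k$, usually $C_0=0$, the procedure reads
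\begin{equation}\label{algo}
C_{n+1}=[C_n+Y_{n+1}]_k,\qquad Y_{n+1}=\frac1b\sum_{j=1}^bX_{n+1,j}X_{n+1,j}^t,\qquad n\ge0 .
\end{equation}
One hopes that $A_n=C_n/n$ converges to $[\Sigma]_k$.

This is not always so. Take $k=b=1$, and let $X$ equal $(\sqrt3,0)^t$ or $(0,\sqrt2)^t$ with probabilities $1/3$ and $2/3$. Then the procedure locks onto the wrong axis with probability $5/9$. This example is given by Arora, Cotter and Srebro~\cite{ACS}, who attribute the failure to the orthogonality of the data and point out that the method comes with no guarantee. The survey~\cite{BCL} still describes the truncation as a heuristic. Deterministic error analyses are available (see~\cite{CGV,BGV}), but they do not yield consistency. The known convergence and approximation theorems concern other recursions: those of Oja and Krasulina~\cite{OjaKar,BDF}, $MSG$~\cite{ACS}, or Frequent Directions~\cite{GLPW}. We are not aware of a published consistency theorem for~\eqref{algo} with full rank data.

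We prove that orthogonality is the only cause of failure. Call $\mu$ {\em reducible} if
\begin{equation}\label{red}
\P(X\in H\cup H^\perp)=1\quad\mbox{for some subspace } \{0\}\ne H\ne\R^d,
\end{equation}
and {\em irreducible} otherwise. Assume that $\E|X|^2<\infty$, that $\Sigma$ is invertible and that $\lambda_k>\lambda_{k+1}$. Theorem~\ref{ThmMain} states that
\[
A_n\to[\Sigma]_k\ \ a.s.\mbox{ for every } C_0\quad\Longleftrightarrow\quad\mu\mbox{ is irreducible.}
\]
In the terminology of~\cite{LPT}, the procedure is then {\em infallible}. The sufficiency part also holds, suitably stated, without the spectral gap. Theorem~\ref{ThmRate} gives the rate of convergence. It shows that the truncation destroys the parametric rate as soon as $\lambda_{k+1}>\lambda_k/2$, even for Gaussian data.

The first part of the proof is an instance of the Ordinary Differential Equation ($ODE$) method~\cite{Ben}. The mean dynamics is the gradient flow of $\|A-\Sigma\|^2$ on a manifold of fixed rank matrices, which has been studied in~\cite{Dri,KocLub,HLZ}. Its non-optimal equilibria are unstable; they are {\em traps} in the sense of~\cite{BraDuf}.

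The main difficulty is to avoid these traps. The theorems of Pemantle~\cite{Pem} and of Brandi\`ere and Duflo~\cite{BraDuf} require some noise in an unstable direction, and irreducibility does not provide it (see Section~\ref{sec:ex}). The recent pathwise approach of~\cite{QMMZ} dispenses with such noise by showing that the trapped starting points form a Lebesgue null set. This does not cover a prescribed start, nor data with finite support. Like~\cite{QMMZ}, we compare trajectories driven by the same future inputs, here through the classical cone argument of hyperbolic dynamics~\cite{KatHas}. If a trap could be a limit, it would remain so after permuting or deleting a few observations. A signed combination of the resulting trajectories reproduces an iterated Lie bracket, which must then have no unstable component. That brackets can replace missing noise is the principle behind H\"ormander's theorem~\cite{Hor}. We show that, for~\eqref{algo}, irreducibility forces the brackets to generate every unstable direction.

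\medskip
Section~\ref{sec:sa} sets up the $SA$ representation and proves convergence to the set of equilibria. Section~\ref{sec:traps} deals with traps and establishes the criterion. Rates are obtained in Section~\ref{sec:rate}, and two examples are discussed in Section~\ref{sec:ex}. Three general tools are collected in the Appendix.

\medskip
\noindent{\sc Notations.} We write $(x|y)$ and $|x|$ for the inner product and the norm of $\R^d$, and $x\odot y=xy^t+yx^t$. The space $\Sym$ of symmetric $d\times d$ matrices and its tensor powers carry the Frobenius norm $\|\cdot\|$, and $\op{\cdot}$ is the operator norm. The eigenvalues of $M\in\Sym$ are $\sigma_1(M)\ge\dots\ge\sigma_d(M)$. We denote by $\M$ the analytic manifold of positive semidefinite matrices of rank $k$. Vector fields act on functions as derivations, and $[V,W]=DW\,V-DV\,W$. We set $\F_n=\sigma(X_{i,j},\,i\le n,\,j\le b)$. The constant $c$ may change from line to line.

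\section{The incremental SVD as a stochastic algorithm}\label{sec:sa}

\subsection{Assumptions and first order expansion}

\noindent{\bf (A1)} $\E|X|^2<\infty$ and $\Sigma$ is invertible.

\smallskip
\noindent{\bf (A2)} The law $\mu$ is irreducible.

\smallskip
Assumption {\bf (A1)} is in force throughout. It implies that $\X=\operatorname{supp}\mu\setminus\{0\}$ spans $\R^d$. Under {\bf (A2)}, the set $\X$ cannot be divided into two non-empty mutually orthogonal parts, since the span of one of them would satisfy~\eqref{red}.

On the open set $\mathcal D=\{M\in\Sym:\sigma_k(M)>\max(\sigma_{k+1}(M),0)\}$, which contains $\M$, let $P(M)$ be the spectral projection for the $k$ largest eigenvalues, and let $Q(M)=I-P(M)$. These maps are real analytic, and $[M]_k=P(M)M$. At a point $C\in\M$ we write $P$, $Q$ for their values and $G$ for the pseudo-inverse of $C$. First order perturbation theory~\cite{Kat} gives
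\begin{equation}\label{dP}
DP(C)\Delta=Q\Delta G+G\Delta Q,\qquad\Delta\in\Sym .
\end{equation}
Hence the derivative of $[\,\cdot\,]_k$ at $C$ is $\Delta\mapsto\Delta-Q\Delta Q$, the orthogonal projection onto the tangent space $T_C\M$. For $M\in\mathcal D$ and $Y\in\Sym$, set
\[
V_Y(M)=Y-Q(M)YQ(M),\qquad\psi(M,Y)=\big[[M]_k+Y\big]_k-[M]_k .
\]
The field $V_Y$ is tangent to $\M$, linear in $Y$ and homogeneous of degree $0$ in $M$. The map $\psi$ is analytic near $\mathcal D\times\{0\}$. So every compact subset of $\M$ has a complex neighborhood on which $V_Y$ and $\psi(\cdot,Y)$ are holomorphic for small $Y$, with
\begin{equation}\label{exp}
\psi(M,Y)=V_Y(M)+O(\|Y\|^2)
\end{equation}
uniformly. For $C\in\M$ and $N>0$, one step of~\eqref{algo} with input $Y$ maps $M=C/N$ to $M+\psi(M,Y/N)$.

\subsection{Non-degeneracy of the iterates}

\begin{lem}\label{lem:low}
$(a)$ Almost surely, $A_n$ eventually stays in a (random) compact subset of $\M$.

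\noindent$(b)$ There are constants $c_0,c_1>0$ such that, if $\sigma_k(C_0)\ge1$, then for every $L>0$
\[
\P\big(\forall n\ge0,\ \sigma_k(C_n)\ge\sigma_k(C_0)/k+c_0n-L\big)\ge1-c_1e^{-c_0L}.
\]
\end{lem}

\pf Let $u_n$ be an $\F_n$-measurable unit eigenvector of $C_n$ for $\sigma_k(C_n)$. Set $x=X_{n+1,1}/\sqrt b$ and
\[
\zeta_{n+1}=\frac{(u_n|x)^2}{k^2(1+|x|^2)}\in[0,1].
\]
By {\bf (A1)} and the compactness of the sphere, $\E[\zeta_{n+1}|\F_n]\ge2c_0$ for some $c_0>0$. Azuma's inequality and a union bound give
\begin{equation}\label{azuma}
\P(\exists n:\ \zeta_1+\dots+\zeta_n\le c_0n-L)\le c_1e^{-c_0L}.
\end{equation}
The $k$ largest eigenvalues of $C_n$ are non-decreasing in $n$. As long as the rank is less than $k$, we have $u_n\in\ker C_n$, so the rank increases whenever $\zeta_{n+1}>0$. Thus it $a.s.$ reaches $k$.

Assume now that $C_n\in\M$, with pseudo-inverse $G_n$ and $P_n=P(C_n)$. Put $\tau_n=1/\tr G_n$, so that $\sigma_k(C_n)/k\le\tau_n\le\sigma_k(C_n)$. Since $Y_{n+1}\ge xx^t$, interlacing yields $\sigma_i(C_{n+1})\ge\sigma_i(C_n+P_nxx^tP_n)$ for $i\le k$. The Sherman--Morrison formula on the range of $C_n$ then gives
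\[
\tau_{n+1}-\tau_n\ge\tau_n^2(\tr G_n-\tr G_{n+1})\ge\tau_n^2\,\frac{|G_nx|^2}{1+x^tG_nx}\ge\min(1,\sigma_k(C_n))\,\zeta_{n+1}.
\]
With~\eqref{azuma}, this proves $(b)$, and also that $\liminf_n\sigma_k(A_n)>0$ $a.s.$ Claim $(a)$ follows, because $\tr C_n\le\tr C_0+\sum_{j\le n}\tr Y_j=O(n)$ $a.s.$ \epf

\subsection{Equilibrium points}

Let $\varphi_t$ be the flow of $\dot M=V_\Sigma(M)$. On $\M$ it is defined for all $t\ge0$, since $V_\Sigma$ is bounded and $\frac d{dt}\tr G=-\tr(G\Sigma G)<0$. Set
\[
\Phi_t=\frac{\varphi_t}{1+t},\qquad\Phi=\Phi_1,\qquad J(A)=\|A-\Sigma\|^2 .
\]
For $A\in\M$, the curve $A(t)=\Phi_t(A)$ satisfies $(1+t)\dot A=V_\Sigma(A)-A=V_{\Sigma-A}(A)$. Consequently
\[
(1+t)\frac d{dt}J(A(t))=-2\|V_\Sigma(A(t))-A(t)\|^2 .
\]
So $J$ is strictly decreasing along orbits, except on $\Eq=\{A\in\M:V_\Sigma(A)=A\}$, which $\Phi$ fixes pointwise.

The equation $V_\Sigma(A)=A$ forces $Q\Sigma P=0$. Hence $\Eq$ consists of the matrices $P\Sigma$, where $P$ is an orthogonal projection of rank $k$ commuting with $\Sigma$. This set is compact, and $J$ takes finitely many values on it. Let $\Eq^*\subset\Eq$ be the set where $J=\sum_{j>k}\lambda_j^2$; its elements are the best rank $k$ approximations of $\Sigma$. The set of {\em traps} $\Tp=\Eq\setminus\Eq^*$ is compact too. If $\lambda_k>\lambda_{k+1}$, then $\Eq^*$ is reduced to $A^*=[\Sigma]_k$, and we set
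\[
r=\lambda_{k+1}/\lambda_k\in(0,1).
\]

For $C\in\M$, let $\B_C=\{Q\Delta P+P\Delta Q:\Delta\in\Sym\}$. By~\eqref{dP}, the derivative of $V_\Sigma$ at $A\in\Eq$ is
\[
K_A\Delta=\Sigma Q\Delta G+G\Delta Q\Sigma .
\]
This operator vanishes on $\B_A^\perp$. If $u\in\operatorname{Im}A$ and $e\in\ker A$ are eigenvectors of $\Sigma$ with eigenvalues $\lambda$ and $\lambda'$, then $K_A(e\odot u)=(\lambda'/\lambda)\,e\odot u$. Therefore:
\begin{itemize}
\item $K_A$ is symmetric, with spectrum in the finite set $\{0\}\cup\{\lambda_j/\lambda_i\}_{i,j}$;
\item if $A\in\Tp$, then $K_A$ has an eigenvalue greater than $1$;
\item if $\lambda_k>\lambda_{k+1}$, then the largest eigenvalue of $K_{A^*}$ is $r$.
\end{itemize}
Finally, $\varphi_t(A)=(1+t)A$ and $DV_\Sigma((1+t)A)=K_A/(1+t)$, whence
\begin{equation}\label{SA}
S_A:=D\Phi(A)=2^{K_A-\mathrm{Id}},\qquad A\in\Eq .
\end{equation}

\subsection{Convergence to the set of equilibria}

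The following deterministic lemma compares $N$ steps of the procedure with the flow.

\begin{lem}\label{lem:win}
Let $\mathcal C\subset\M$ be compact and let $m\ge0$. There are a neighborhood $\mathcal U$ of $\mathcal C$ in $\Sym$ and a constant $c$ with the following property. Let $y_1,\dots,y_N$ be positive semidefinite, and assume that
\[
\eps=\frac1N+\frac1N\max_{s\le N}\Big\|\sum_{j\le s}(y_j-\Sigma)\Big\|\le\frac1c .
\]
Then the maps $F_0=\mathrm{Id}$, $F_s=F_{s-1}+\psi(F_{s-1},y_s/N)$ are well defined on $\mathcal U$, and
\[
\max_{s\le N}\|F_s-\varphi_{s/N}\|_{C^m(\mathcal U)}\le c\,\eps .
\]
\end{lem}

\pf The set $\varphi_{[0,1]}(\mathcal C)$ is compact in $\M$. Take a complex neighborhood of it on which~\eqref{exp} holds and $V_Y$ is $c\|Y\|$-Lipschitz. For $M$ in a small complex neighborhood of $\mathcal C$, the points $z_s=\varphi_{s/N}(M)$ remain at a positive distance from its boundary. We have $\max_j\|y_j\|\le c\,\eps N$ and $\sum_j\|y_j\|\le\sum_j\tr y_j\le cN$. As long as $F_j=F_j(M)$ stays in the neighborhood,
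\[
F_s-z_s=\frac1N\sum_{j\le s}\big(V_{y_j}(F_{j-1})-V_{y_j}(z_{j-1})\big)+\frac1N\sum_{j\le s}V_{y_j-\Sigma}(z_{j-1})+O(\eps).
\]
The second term is $O(\eps)$ by summation by parts, since $z_j-z_{j-1}=O(1/N)$. The discrete Gronwall lemma gives $F_s-z_s=O(\eps)$. In particular $F_s$ does not leave the neighborhood when $\eps$ is small. Cauchy's estimates give the bound on derivatives. \epf

\begin{prop}\label{prop:ode}
Almost surely, either $\dist(A_n,\Eq^*)\to0$ or $\dist(A_n,\Tp)\to0$.
\end{prop}

\pf Let $\mathcal C$ be the compact set given by Lemma~\ref{lem:low}$(a)$. By Lemma~\ref{lem:win} and the strong law of large numbers, $a.s.$
\[
\max_{s\le n}\|A_{n+s}-\Phi_{s/n}(A_n)\|\to0 .
\]
So the set $\mathcal L$ of limit points of $(A_n)$ satisfies $\Phi(\mathcal L)\subset\mathcal L$. Every minimizer of $J$ on $\mathcal L$ thus belongs to $\Eq$.

Let $\ell>\min_{\mathcal L}J$ with $\ell\notin J(\Eq)$. On the compact set $\mathcal C\cap\{J\le\ell\}$ we have $\max J\circ\Phi<\ell$. Hence, for large $n$, the inequality $J(A_n)\le\ell$ implies $J(A_{2n})\le\ell$ and $\max_{n\le j\le2n}J(A_j)\le\ell+o(1)$. Since $J(A_n)\le\ell$ infinitely often, we get $\limsup_nJ(A_n)\le\ell$. It follows that $J$ is constant on $\mathcal L$, so that $\mathcal L\subset\Eq^*$ or $\mathcal L\subset\Tp$. \epf

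\section{Noiseless traps and infallibility}\label{sec:traps}

\subsection{Lie brackets of the updates}

For $\xi=(\xi_1,\dots,\xi_m)\in\Sym^m$, set $Z_\xi=[V_{\xi_1},[V_{\xi_2},\dots[V_{\xi_{m-1}},V_{\xi_m}]\dots]]$, with $Z_\xi=V_{\xi_1}$ when $m=1$. For $x\in\R^d$ we abbreviate $V_{xx^t}$ to $V_x$.

\begin{prop}\label{prop:lie}
Assume {\bf (A2)}. For every $C\in\M$, the space $\B_C$ is contained in the linear span of the vectors $Z_\xi(C)$, where $m\ge1$ and $\xi_j=x_jx_j^t$ with $x_j\in\X$.
\end{prop}

\pf These fields span the Lie algebra generated by $\{V_x:x\in\X\}$. Let $\Orb\subset\M$ be its integral manifold through the given point (Theorem~\ref{ThmNag}). We must prove that $\B_C\subset T_C\Orb$ for $C\in\Orb$. Below, $f\equiv0$ means that the analytic function $f$ vanishes on $\Orb$. In that case $V_zf\equiv0$ for all $z\in\X$. Since $\Orb$ is connected, $f_1f_2\equiv0$ implies $f_1\equiv0$ or $f_2\equiv0$.

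For $x,y\in\X$ and $s>0$, consider the following functions of $C$:
\[
g_{xy}=x^tQy,\qquad h_{xy}=x^tGy,\qquad R_{xy}(s)=x^t(I+C/s)^{-1}y .
\]
The last one is rational in $s$ and tends to $(x|y)$ as $s\to\infty$. Near $s=0$ it equals $\sum_{j\ge0}s^jR^j_{xy}$, where $R^0_{xy}=g_{xy}$ and $R^j_{xy}=(-1)^{j-1}x^tG^jy$ for $j\ge1$. Differentiating the inverse, and using $(I+C/s)^{-1}Q=Q$, we find
\begin{equation}\label{res}
s\,V_zR_{xy}(s)=g_{xz}g_{zy}-R_{xz}(s)R_{zy}(s).
\end{equation}
Identifying coefficients gives
\begin{equation}\label{coef}
V_zR^j_{xy}=-\sum_{i=0}^{j+1}R^i_{xz}R^{j+1-i}_{zy},\qquad\mbox{in particular}\qquad V_zg_{xy}=-g_{xz}h_{zy}-h_{xz}g_{zy}.
\end{equation}

\step{1}: {\em if $g_{xx}\not\equiv0$ and $g_{xy}\equiv0$, then $R_{xy}(s)\equiv0$ for all $s$, and $(x|y)=0$.} Suppose that $R^0_{xy}\equiv\dots\equiv R^j_{xy}\equiv0$. Then~\eqref{coef} with $z=x$ reduces to $g_{xx}R^{j+1}_{xy}\equiv0$. We conclude by induction, and by letting $s\to\infty$.

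\step{2}: {\em $g_{xx}\not\equiv0$ and $h_{xx}\not\equiv0$ for every $x\in\X$.} If $g_{yy}\equiv0$, then $Qy\equiv0$, so $g_{xy}\equiv0$ for every $x$. By Step~1, the set $\{y\in\X:g_{yy}\equiv0\}$ is orthogonal to its complement in $\X$. This complement is non-empty, because $\X$ spans $\R^d$ and $Q\ne0$. By {\bf (A2)} the set is empty.

If $h_{xx}\equiv0$, then $Px\equiv0$. Hence $g_{xy}\equiv(x|y)$ and $h_{xy}\equiv0$, and~\eqref{coef} with $z=y$ gives $(x|y)h_{yy}\equiv0$. So $\{x\in\X:h_{xx}\equiv0\}$ is orthogonal to its complement in $\X$. As $P\ne0$, it is empty for the same reason.

\step{3}: {\em $g_{xy}\not\equiv0$ for all $x,y\in\X$.} Write $x\sim y$ when $g_{xy}\not\equiv0$. This relation is reflexive and symmetric. Suppose that $x\sim z$, $z\sim y$ and $g_{xy}\equiv0$. By Step~1 and~\eqref{res}, $g_{xz}g_{zy}\equiv R_{xz}(s)R_{zy}(s)$. Letting $s\to\infty$ shows that $g_{xz}g_{zy}$ is constant on $\Orb$. Then, by~\eqref{coef},
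\[
0\equiv V_z(g_{xz}g_{zy})=-2g_{xz}g_{zy}h_{zz}+g_{zz}V_zg_{xy}\equiv-2g_{xz}g_{zy}h_{zz},
\]
which contradicts Step~2. Thus $\sim$ is an equivalence relation. Distinct classes are orthogonal by Step~1, so there is only one class by {\bf (A2)}.

\step{4}: {\em conclusion.} We have $V_y=yy^t-(Qy)(Qy)^t$, so~\eqref{dP} yields
\[
DV_y\,V_x=h_{xy}\,Qx\odot Qy+g_{xy}\,Gx\odot Qy .
\]
The first term is symmetric in $(x,y)$, whence
\[
[V_x,V_y]=g_{xy}\,\big(Gx\odot Qy-Gy\odot Qx\big).
\]
Choose a basis $x_1,\dots,x_d$ of $\R^d$ in $\X$. By Step~3, all the $g_{x_ix_j}$ are non-zero on a dense subset of $\Orb$. At a point $C$ of this subset, bilinearity shows that $T_C\Orb$ contains $Gx\odot Qy-Gy\odot Qx$ for all $x,y\in\R^d$. Taking $x\in\operatorname{Im}C$ and $y\in\ker C$ gives $\B_C\subset T_C\Orb$. Both spaces have constant dimension and vary continuously along $\Orb$, so the inclusion holds on all of $\Orb$. \epf

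\subsection{Non-convergence toward traps}

Claim $(b)$ below has the same proof as claim $(a)$. It will give the lower bound on the rate.

\begin{prop}\label{prop:trap}
Assume {\bf (A2)}.

\noindent$(a)$ $\P\big(\dist(A_n,\Tp)\to0\big)=0$.

\noindent$(b)$ If $\lambda_k>\lambda_{k+1}$, then $\P\big(\|A_n-A^*\|=O(n^{r-1-\delta})\big)=0$ for every $\delta>0$.
\end{prop}

\pf Let $\Gamma$ be the event under consideration, and suppose that $\P(\Gamma)>0$. In case $(a)$, put $\K=\Tp$ and let $\Pi_A$ be the spectral projection of $K_A$ for its eigenvalues greater than $1$. In case $(b)$, put $\K=\{A^*\}$ and let $\Pi_{A^*}$ be the spectral projection for the eigenvalue $r$. In both cases $A\mapsto\Pi_A$ is continuous on $\K$, and the range of $\Pi_A$ is a non-zero subspace of $\B_A$.

\step{1}: {\em choice of a starting point and of the constants.} Let $p_\eps(n,C)$ be the probability that the procedure started from $C$ at time $n$ realizes $\Gamma$ and satisfies $\sup_{j\ge n}\dist(A_j,\K)\le\eps$. For $n\ge N$, the Markov property gives
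\[
p_\eps(n,C_n)\ge\P\Big(\Gamma\cap\Big\{\sup_{j\ge N}\dist(A_j,\K)\le\eps\Big\}\,\Big|\,\F_n\Big).
\]
By L\'evy's zero-one law, $a.s.$ on $\Gamma$ we have $p_\eps(n,C_n)\to1$ for every $\eps>0$. Fix such a realization, and a subsequence along which $C_n/n$ converges to some $A\in\K$. From now on the $C_n$ are deterministic elements of $\M$, and $n$ runs along this subsequence.

Each $xx^t$ with $x\in\X$ lies in the support of $Y_1$. By Proposition~\ref{prop:lie} and continuity, there are $m\ge1$, $\eta_0>0$ and a bounded set $\Xi\subset\Sym^m$ with $\P((Y_1,\dots,Y_m)\in\Xi)>0$, such that
\begin{equation}\label{nz}
\|\Pi_BZ_\xi(M)\|\ge\eta_0,\qquad\|Z_\xi(M)\|\le1/\eta_0
\end{equation}
for all $\xi\in\Xi$ and all $B\in\K$, $M\in\M$ close enough to $A$.

For $B\in\K$, let ${\bf S}_B=\bigoplus_{p=1}^mS_B^{\otimes p}$, with $S_B$ given by~\eqref{SA}. These operators are symmetric and positive, and their eigenvalues lie in a finite set independent of $B$. We choose $a<\theta\le\Lambda$ such that this set is contained in $[0,a]\cup[\theta,\Lambda]$, with
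\[
a=1\ \mbox{ in case }(a),\qquad\theta=2^{r-1}\ \mbox{ and }\ a\ge\max(1/2,2^{r-1-\delta})\ \mbox{ in case }(b).
\]
The spectral projection of $S_B$ for $[\theta,\Lambda]$ is then $\Pi_B$. Next we fix $\beta>a$, $\theta'$ and $\eta>0$ such that
\[
\bar\beta:=\max(\beta,\beta^{m+1})<\theta'<\theta,\qquad\eta\le\min\Big(1,\frac{\eta_0^2}2,\frac{\beta-a}{2\Lambda}\Big).
\]
Let $\eps_0$ be given by Lemma~\ref{lem:cone}. Decreasing it if necessary, we assume that $\eps_0\le(\beta-a)/2$ and, in case $(a)$, that $\eps_0\le\eta(\theta-1)/4$. Two small constants $\varrho$ and $\kappa$ will be fixed in Steps~3 and~5, in terms of the preceding data only. Then $\eps$ is taken small, and finally $n$ large. No constant $c$ depends on $\eps$, $n$ or $i$.

\step{2}: {\em trajectories sharing their future.} Let $\xi_1,\dots,\xi_m,Y'_1,Y'_2,\dots$ be independent copies of $Y_1$. Let $\mathcal W$ be the finite set of words $w$ with distinct letters in $\{1,\dots,m\}$, including the empty word $\varnothing$. For each $w\in\mathcal W$, run the procedure from $C_n$ at time $n$ with the inputs
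\[
\xi_{w_1},\dots,\xi_{w_{|w|}},Y'_1,Y'_2,\dots
\]
Each of these input sequences is i.i.d. So, with probability tending to $1$ as $n\to\infty$, all the runs realize $\Gamma$ and their normalized iterates stay within $\eps/2$ of $\K$. Moreover, by the strong law of large numbers,
\[
\chi_n=\sup_{t\ge1}\frac1{n+t}\Big\|\sum_{j\le t}(Y'_j-\Sigma)\Big\|\longrightarrow0\quad a.s.
\]
The event $\{\xi\in\Xi\}$ has a fixed positive probability. For large $n$ we may therefore fix an outcome for which $\xi\in\Xi$, all the runs behave as just described, and $\chi_n$ is as small as we wish.

For $i\ge0$, let $M_i^w$ be the matrix held by the run $w$ at time $2^in+|w|$, divided by $2^in$. Between two such times, every run receives the same $N=2^in$ inputs $Y'_{N-n+1},\dots,Y'_{2N-n}$. For these inputs, the parameter of Lemma~\ref{lem:win} is at most $1/n+3\chi_n$. Hence, for $n$ large and a fixed neighborhood $\mathcal U$ of $\K$,
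\begin{equation}\label{orbits}
\dist(M_i^w,\K)\le\eps,\qquad M_{i+1}^w=\Psi_i(M_i^w),\qquad\|\Psi_i-\Phi\|_{C^{m+1}(\mathcal U)}\le\eps,
\end{equation}
where the maps $\Psi_i$ do not depend on $w$. In case $(b)$ we also have $\|M_i^w-A^*\|=O(a^i)$ as $i\to\infty$.

Set $M_i=M_i^\varnothing$ and $\Delta_i^w=M_i^w-M_i$. Then $M_0=C_n/n$ and $\|\Delta_0^w\|\le c/n$. Let $B_i$ be a point of $\K$ nearest to $M_i$. Since $\Phi$ fixes $\K$ pointwise, \eqref{orbits} implies
\begin{equation}\label{slow}
\|\Delta_{i+1}^w-\Delta_i^w\|+\|B_{i+1}-B_i\|\le c\,\eps .
\end{equation}
For small $\eps$, the spectral projections of ${\bf S}_{B_i}$ and ${\bf S}_{B_{i+1}}$ for $[\theta,\Lambda]$ are thus $\eps_0$-close, and so are $\Pi_{B_i}$ and $\Pi_{B_{i+1}}$. We denote by $q_i$ and ${\bf q}_i$ the cone functions of $S_{B_i}$ and ${\bf S}_{B_i}$, as defined in Lemma~\ref{lem:cone}.

\step{3}: {\em the runs separate slowly.} We claim that
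\begin{equation}\label{sep}
\|\Delta_i^w\|\le c\,\beta^i/n,\qquad i\ge0,\ w\in\mathcal W.
\end{equation}
Fix $w$ and drop it from the notation. By the mean value formula, we can fix $\varrho>0$ such that, for small $\eps$,
\[
\|\Delta_i\|\le\varrho\quad\Longrightarrow\quad\Delta_{i+1}=L_i\Delta_i\ \mbox{ with }\ \op{L_i-S_{B_i}}\le\eps_0 .
\]
Let $i^*\in[1,\infty]$ be the first index such that $\|\Delta_i\|>\varrho$. Suppose that $q_i(\Delta_i)>0$ for some $i<i^*$. By Lemma~\ref{lem:cone}$(a)$, $q_j(\Delta_j)\ge\theta'^{\,j-i}q_i(\Delta_i)$ for $i\le j<i^*$.

In case $(b)$ we have $i^*=\infty$ as soon as $2\eps<\varrho$, and this lower bound contradicts $\Delta_j=O(a^j)$. In case $(a)$ we have $\theta'>1$, so $i^*<\infty$. Put $j=i^*-1$. Then $\|\Delta_j\|\ge\varrho/2$ by~\eqref{slow}, and $q_j(\Delta_j)>0$ implies $\|\Pi_{B_j}\Delta_j\|\ge\eta\|\Delta_j\|/2$. Hence
\[
\|\Delta_{j+1}-\Delta_j\|\ge\Big(\frac{\eta(\theta-1)}2-\eps_0\Big)\|\Delta_j\|\ge\frac{\eta(\theta-1)\varrho}8 ,
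\]
which contradicts~\eqref{slow} for small $\eps$.

Thus $q_i(\Delta_i)\le0$ for all $i<i^*$, and Lemma~\ref{lem:cone}$(b)$ gives $\|\Delta_i\|\le\beta^i\|\Delta_0\|$ for $i\le i^*$. If $i^*<\infty$, we are in case $(a)$, so that $\beta>1$ and $\beta^{i^*}\|\Delta_0\|>\varrho$. As the $\Delta_i$ are bounded, $\|\Delta_i\|\le(c/\varrho)\beta^i\|\Delta_0\|$ for $i>i^*$. This proves~\eqref{sep}.

\step{4}: {\em a bracket as a finite difference.} Define operators on functions by
\[
D_jf(M)=f\big(M+\psi(M,\xi_j/n)\big)-f(M),\qquad1\le j\le m.
\]
Expanding the commutator, we obtain integers $c_w$, depending only on $m$ and $w$, such that
\[
[D_1,[D_2,\dots[D_{m-1},D_m]\dots]]f(M_0)=\sum_{w\in\mathcal W}c_wf(M_0^w).
\]
If $f$ is holomorphic and bounded on a small complex ball centered at $A$, then~\eqref{exp} gives $nD_jf=V_{\xi_j}f+O(1/n)$ on any smaller ball. Applying this $m$ times, with Cauchy's estimates, shows that the above sum equals $n^{-m}\big(Z_\xi f(M_0)+O(1/n)\big)$.

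We use this for $f(M)=(M-M_0)^{\otimes p}$, whose derivative at $M_0$ vanishes when $p\ge2$. With the notation $\nu_i^p=\sum_wc_w(\Delta_i^w)^{\otimes p}$, we get
\begin{equation}\label{init}
n^m\nu_0^1=Z_\xi(M_0)+O(1/n),\qquad n^m\nu_0^p=O(1/n)\quad\mbox{for }2\le p\le m.
\end{equation}

\step{5}: {\em the bracket cannot be unstable.} Expand $\Psi_i$ at $M_i$ to order $m$ and take tensor powers. For $1\le p\le m$,
\[
(\Delta_{i+1}^w)^{\otimes p}=D\Psi_i(M_i)^{\otimes p}(\Delta_i^w)^{\otimes p}+\sum_{p<l\le m}T_i^{p,l}(\Delta_i^w)^{\otimes l}+O(\|\Delta_i^w\|^{m+1}).
\]
The linear maps $T_i^{p,l}$ do not depend on $w$, and they are uniformly bounded by~\eqref{orbits}. The estimate of the remainder follows from Taylor's formula if $\|\Delta_i^w\|\le\varrho$, and from the boundedness of all the terms otherwise.

Multiply by $c_w$, sum over $w$, and set ${\bf v}_i=(\kappa^{1-p}\nu_i^p)_{1\le p\le m}$ with $\kappa\in(0,1)$. This rescaling multiplies $T_i^{p,l}$ by $\kappa^{l-p}$, so that
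\[
{\bf v}_{i+1}={\bf L}_i{\bf v}_i+{\bf e}_i,\qquad\op{{\bf L}_i-{\bf S}_{B_i}}\le c(\eps+\kappa).
\]
Fix $\kappa$ such that the last bound is at most $\eps_0$ for small $\eps$. By~\eqref{sep}, $\|{\bf v}_i\|\le c\,\bar\beta^i$ and $\|{\bf e}_i\|\le c\,n^{-m-1}\bar\beta^i$. Lemma~\ref{lem:cone}$(a)$ gives, for every $i$,
\[
{\bf q}_0({\bf v}_0)\le\theta'^{-i}{\bf q}_i({\bf v}_i)+2\sum_{j<i}\theta'^{-j-1}\|{\bf e}_j\| .
\]
Since $\bar\beta<\theta'$, letting $i\to\infty$ yields ${\bf q}_0({\bf v}_0)\le c\,n^{-m-1}$.

On the other hand, $M_0$ and $B_0$ tend to $A$ as $n\to\infty$. By~\eqref{init} and~\eqref{nz},
\[
n^m{\bf q}_0({\bf v}_0)\ge\|\Pi_{B_0}Z_\xi(M_0)\|-\eta\|Z_\xi(M_0)\|-\frac cn\ge\frac{\eta_0}2-\frac cn .
\]
The two bounds are incompatible for large $n$. Hence $\P(\Gamma)=0$. \epf

\subsection{\texorpdfstring{$A.s.$}{A.s.} convergence: the criterion}

\begin{theo}\label{ThmMain}
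Assume {\bf (A1)}.

\smallskip
\noindent$(a)$ If $\mu$ is irreducible, then for every starting value $C_0$,
\[
\dist(A_n,\Eq^*)\to0\qquad\mbox{and}\qquad\|A_n-\Sigma\|^2\to\sum_{j>k}\lambda_j^2\qquad a.s.
\]
In particular, if $\lambda_k>\lambda_{k+1}$, then $A_n\to[\Sigma]_k$ $a.s.$, and the range of $C_n$ converges $a.s.$ to the principal subspace of dimension $k$.

\smallskip
\noindent$(b)$ If $\mu$ is reducible and $\lambda_k>\lambda_{k+1}$, there exists $C_0$ such that $\P(A_n\to[\Sigma]_k)<1$. When $b=1$, one may take $C_0=0$.
\end{theo}

\pf $(a)$ Combine Propositions~\ref{prop:ode} and~\ref{prop:trap}$(a)$.

\smallskip
\noindent$(b)$ Let $H$ satisfy~\eqref{red}, and let $P_H$ be the orthogonal projection onto $H$. It commutes $a.s.$ with each $Y_n$, hence with $\Sigma$ and with $P(A^*)$. There are at least two integers between $\max(0,k-\dim H^\perp)$ and $\min(k,\dim H)$. Choose one of them, $k'$, different from $\tr(P(A^*)P_H)$. Call $C\in\M$ {\em split} if it commutes with $P_H$ and $\tr(P(C)P_H)=k'$. Split matrices form a non-empty cone, closed in $\M$, which does not contain $A^*$.

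Suppose that $C_n$ is split and that $\|Y_{n+1}\|<\sigma_k(C_n)$. By Weyl's inequalities, $C_n+Y_{n+1}$ has $k'$ eigenvalues on $H$ and $k-k'$ eigenvalues on $H^\perp$ which are at least $\sigma_k(C_n)$. All its other eigenvalues are at most $\|Y_{n+1}\|$. So $C_{n+1}$ is split.

As $\E\|Y_1\|<\infty$, we can choose $L\ge1$ such that
\[
c_1e^{-c_0L}\le\frac14\qquad\mbox{and}\qquad\sum_{n\ge0}\P(\|Y_1\|\ge L+c_0n)\le\frac14 .
\]
Let $C_0$ be split with $\sigma_k(C_0)\ge2kL$. By Lemma~\ref{lem:low}$(b)$, with probability at least $1/2$ we have $\|Y_{n+1}\|<\sigma_k(C_n)$ for all $n$. On this event every $C_n$ is split, and $A_n\not\to A^*$.

Finally, let $b=1$ and $C_0=0$. By {\bf (A1)} there are linearly independent $x_1,\dots,x_k\in\X$, with $k'$ of them in $H$ and the others in $H^\perp$. Feed the procedure with $x_1,\dots,x_k$, repeated $N$ times. The output is $C=N\sum_ix_ix_i^t$, which is split and satisfies $\sigma_k(C)>2kL$ for large $N$.

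Now replace these $kN$ inputs by nearby points of $H\cup H^\perp$. The first $k$ steps involve no truncation. The later steps truncate matrices of $\mathcal D$, where $[\,\cdot\,]_k$ is continuous and preserves commutation with $P_H$. So the output is close to $C$ and commutes with $P_H$, hence it is split. Such inputs have positive probability, and the Markov property completes the proof. \epf

\paragraph{Remarks.} $\bullet$ The criterion involves neither $k$ nor $b$, and it depends on $\mu$ only through its support.

\smallskip
\noindent$\bullet$ The spectral gap cannot simply be dropped from claim $(b)$. If $\Sigma=I$, then $\Tp=\varnothing$, and Proposition~\ref{prop:ode} gives $\dist(A_n,\Eq^*)\to0$ whether or not $\mu$ is reducible.

\section{Rate of convergence}\label{sec:rate}

We now add the following assumption.

\smallskip
\noindent{\bf (A3)} $\E|X|^4<\infty$ and $\lambda_k>\lambda_{k+1}$.

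\smallskip
Let $(e_i)$ be an orthonormal basis with $\Sigma e_i=\lambda_ie_i$. For $M\in\Sym$ and $\alpha=(i,j)$ with $i\le j$, write $M^\alpha=e_i^tMe_j$. Let $\mathcal I$ be the set of such pairs with $i\le k$. We set $s_\alpha=\lambda_j/\lambda_i$ if $i\le k<j$, and $s_\alpha=0$ otherwise, so that $(K_{A^*}M)^\alpha=s_\alpha M^\alpha$.

The three regimes below are the usual ones for $SA$ with step $1/n$ (see~\cite{Duf}). The fact that $W\ne0$ is where Section~\ref{sec:traps} is needed again.

\begin{theo}\label{ThmRate}
Assume {\bf (A1)}, {\bf (A2)} and {\bf (A3)}. Recall that $r=\lambda_{k+1}/\lambda_k$.

\smallskip
\noindent$(a)$ If $r<1/2$, then $\sqrt n\,(A_n-A^*)$ converges in law to a centered Gaussian symmetric matrix $\mathcal N$. Its entries $\mathcal N^\alpha$ vanish for $\alpha\notin\mathcal I$, and
\[
\Cov(\mathcal N^\alpha,\mathcal N^{\alpha'})=\frac{\Cov(Y_1^\alpha,Y_1^{\alpha'})}{1-s_\alpha-s_{\alpha'}},\qquad\alpha,\alpha'\in\mathcal I .
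\]
$(b)$ If $r=1/2$, then $\sqrt{n/\log n}\,(A_n-A^*)$ converges in law to a centered Gaussian symmetric matrix. Its entries with $s_\alpha=1/2$ have the same covariances as the $Y_1^\alpha$, and its other entries vanish.

\smallskip
\noindent$(c)$ If $r>1/2$, then
\[
n^{1-r}(A_n-A^*)\to W\quad a.s.,\qquad\mbox{where }K_{A^*}W=rW\mbox{ and }W\ne0\ \ a.s.
\]
Moreover, $n^{1-r}\|P(A_n)-P(A^*)\|$ converges $a.s.$ to a finite positive limit.
\end{theo}

\pf All the bounds below hold $a.s.$, with random constants. Put $U_n=C_n-nA^*$, which is $o(n)$ by Theorem~\ref{ThmMain}. With $Q_n$ the orthogonal projection onto $\ker C_n$, let
\[
\epsilon_{n+1}=(Y_{n+1}-\Sigma)-Q_n(Y_{n+1}-\Sigma)Q_n .
\]
This is a martingale increment, and $\|\epsilon_{n+1}\|\le\|Y_{n+1}-\Sigma\|$. Since $\|Y_{n+1}\|=o(n)$, \eqref{exp} and a Taylor expansion of $V_\Sigma$ at $A^*$ give
\begin{equation}\label{lin}
U_{n+1}=\Big(\mathrm{Id}+\frac{K_{A^*}}n\Big)U_n+\epsilon_{n+1}+\rho'_{n+1}+\rho''_{n+1},
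\end{equation}
where $\rho'_{n+1}=O(\|Y_{n+1}\|^2/n)$ and $\rho''_{n+1}=O(\|U_n\|^2/n^2)$. By {\bf (A3)}, the martingale convergence theorem and Kronecker's lemma, for every $\delta>0$,
\[
\sum_{j\le n}\epsilon_j=O(n^{1/2+\delta}),\qquad\sum_{j\le n}\|\rho'_j\|=O(n^\delta).
\]

Each coordinate of~\eqref{lin} has the form $v_{n+1}=(1+s/n)v_n+f_{n+1}$ with $0\le s\le r$. Its solution is
\[
v_n=\pi_n(s)\Big(v_1+\sum_{j=2}^n\frac{f_j}{\pi_j(s)}\Big),\qquad\pi_n(s)=\prod_{j<n}\Big(1+\frac sj\Big)=\gamma_sn^s\big(1+O(1/n)\big),\quad\gamma_s>0 .
\]
If $\sum_{j\le n}f_j=O(n^\omega)$ with $\omega>0$, summation by parts shows that, for some finite $v_\infty$,
\begin{equation}\label{abel}
v_n=v_\infty n^s+O(n^\omega)\ \mbox{ if }s>\omega,\qquad v_n=O(n^\omega\log n)\ \mbox{ if }s\le\omega .
\end{equation}

Let $\bar r=\max(r,1/2)$, and let $\widetilde U_n$ solve~\eqref{lin} with $\rho''$ removed and $\widetilde U_1=U_1$. By~\eqref{abel}, $\widetilde U_n=O(n^{\bar r+\delta})$ for every $\delta>0$. Since $\rho''_{n+1}=o(\|U_n\|/n)$, we have for large $n$
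\[
\|U_{n+1}-\widetilde U_{n+1}\|\le\Big(1+\frac{r+\delta/2}n\Big)\|U_n-\widetilde U_n\|+O(n^{\bar r+\delta-1}).
\]
Hence $U_n=O(n^{\bar r+\delta})$. Consequently, for every $\delta>0$,
\begin{equation}\label{rem}
\sum_{j\le n}\big(\|\rho'_j\|+\|\rho''_j\|\big)=O(n^{2\bar r-1+\delta}).
\end{equation}

\smallskip
\noindent$(c)$ We may apply~\eqref{abel} with any $\omega\in(\max(1/2,2r-1),r)$. It gives $U_n=n^rW+O(n^{r-\delta})$ for some deterministic $\delta>0$, with $K_{A^*}W=rW$. On $\{W=0\}$ we thus have $A_n-A^*=O(n^{r-1-\delta})$. This event is negligible by Proposition~\ref{prop:trap}$(b)$. The last claim follows from~\eqref{dP}, because $W\in\B_{A^*}$ and $DP(A^*)$ is injective on $\B_{A^*}$.

\smallskip
\noindent$(a)$--$(b)$ Here $\bar r=1/2$. By~\eqref{abel} and~\eqref{rem}, the contributions of $U_1$, $\rho'$ and $\rho''$ to $U_n$ are $O(n^r)$, which is negligible at the stated scales. It remains to treat the sums $\sum_{j=2}^n\epsilon_j^\alpha\,\pi_n(s_\alpha)/\pi_j(s_\alpha)$.

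Since $Q_n\to Q(A^*)$, the conditional covariance of $(\epsilon_j^\alpha,\epsilon_j^{\alpha'})$ is bounded and tends $a.s.$ to $\Cov(Y_1^\alpha,Y_1^{\alpha'})$ if $\alpha,\alpha'\in\mathcal I$, and to $0$ otherwise. Moreover,
\[
\sum_{j\le n}\frac{\pi_n(s)\pi_n(s')}{\pi_j(s)\pi_j(s')}\sim\frac n{1-s-s'}\ \mbox{ if }s+s'<1,\qquad\sum_{j\le n}\frac{\pi_n(1/2)^2}{\pi_j(1/2)^2}\sim n\log n .
\]
After normalization the weights tend to $0$ uniformly in $j$. As $\|\epsilon_j\|\le\|Y_j-\Sigma\|\in L^2$, the Lindeberg condition holds, and Theorem~\ref{ThmCLT} applies. \epf

\paragraph{Remark.} Let $i\le k<j$ and $\alpha=(i,j)$. In case $(a)$, by~\eqref{dP}, the entry $P(A_n)^\alpha$ has asymptotic variance $\operatorname{Var}(Y_1^\alpha)/(\lambda_i^2(1-2s_\alpha))$. For batch $PCA$ on the same data, the delta method gives $\operatorname{Var}(Y_1^\alpha)/(\lambda_i-\lambda_j)^2$. The truncation therefore inflates the variance by the factor $(1-s_\alpha)^2/(1-2s_\alpha)>1$.

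\section{Examples}\label{sec:ex}

\subsection{Spiked covariance}

A law which gives no mass to hyperplanes is irreducible. Hence the $ISVD$ is consistent for every law with a density and a finite second moment. Consider for instance a centered Gaussian vector with covariance
\[
\Sigma=\sigma^2I+\sum_{i\le k}\vartheta_ie_ie_i^t,\qquad\vartheta_1\ge\dots\ge\vartheta_k>0,\quad\sigma>0.
\]
Here $r=\sigma^2/(\sigma^2+\vartheta_k)$. The rate is $\sqrt n$ if $\vartheta_k>\sigma^2$. If $\vartheta_k<\sigma^2$, the error on the principal subspace is $a.s.$ of exact order $n^{-\vartheta_k/(\sigma^2+\vartheta_k)}$, whatever the fixed block size $b$.

\subsection{Sparse data and a noiseless trap}

Let $d=5$ and $k=1$, and let $(f_i)$ be the canonical basis. Take $X=f_i\pm f_{i+1}$, where the sign is uniform and $i=1,2,3,4$ is drawn independently with probabilities $\frac48,\frac18,\frac18,\frac28$. Then
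\[
\Sigma=\tfrac18\operatorname{diag}(4,5,2,3,2).
\]
Two vectors of the support with consecutive indices are never orthogonal, so $\mu$ is irreducible.

The unstable directions at the trap $A=\frac38f_4f_4^t$ are $f_1\odot f_4$ and $f_2\odot f_4$. But $(X|f_1)(X|f_4)=(X|f_2)(X|f_4)=0$ $a.s.$ So the noise $V_{Y_1-\Sigma}(A)$ has no unstable component, and the excitation hypotheses of~\cite{Pem,BraDuf} fail. Nevertheless, by Theorems~\ref{ThmMain} and~\ref{ThmRate}, $A_n\to\frac58f_2f_2^t$ $a.s.$ from every starting value, with an error of exact order $n^{-1/5}$.

\appendix
\begin{center}{\Large\bf Appendix}\end{center}

\section{General tools}

\paragraph{$\rhd$ Integral manifolds.}

\begin{theo}[Nagano~\cite{Nag}]\label{ThmNag}
Let $\mathfrak g$ be a Lie algebra of real analytic vector fields on a real analytic manifold. Every point belongs to a connected immersed analytic submanifold $\Orb$ such that $T_C\Orb=\{Z(C):Z\in\mathfrak g\}$ for all $C\in\Orb$.
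\end{theo}

\paragraph{$\rhd$ Invariant cones.} The next lemma is a version of the standard cone estimate (see~\cite{KatHas}).

\begin{lem}\label{lem:cone}
Let $0<a<\theta'<\theta\le\Lambda$ and $0<\eta\le1$. Let $S$ and $S'$ be symmetric operators on a Euclidean space, with spectra in $[0,a]\cup[\theta,\Lambda]$, and let $\Pi$, $\Pi'$ be their spectral projections for $[\theta,\Lambda]$. Define their cone functions by
\[
q(v)=\|\Pi v\|-\eta\|v-\Pi v\|,\qquad q'(v)=\|\Pi'v\|-\eta\|v-\Pi'v\| .
\]
There is $\eps_0>0$, depending only on $a,\theta',\theta,\Lambda,\eta$, such that the following holds, also with any smaller value of $\eps_0$. If $\op{\Pi-\Pi'}\le\eps_0$ and $\op{L-S}\le\eps_0$, then:

\noindent$(a)$ $q'(Lv+e)\ge\theta'q(v)-2\|e\|$ for all $v,e$;

\noindent$(b)$ $q(v)\le0$ implies $\|Lv\|\le(a+\Lambda\eta+\eps_0)\|v\|$.
\end{lem}

\pf Put $v_+=\|\Pi v\|$ and $v_-=\|v-\Pi v\|$. Then
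\[
q(Sv)\ge\theta v_+-\eta av_-\ge\theta'q(v)+\min\big(\theta-\theta',\eta(\theta'-a)\big)\|v\| .
\]
The functions $q$ and $q'$ are $2$-Lipschitz, and $|q'(v)-q(v)|\le2\eps_0\|v\|$. Hence
\[
q'(Lv+e)\ge q(Sv)-2\eps_0(1+\Lambda+\eps_0)\|v\|-2\|e\|,
\]
which gives $(a)$ for small $\eps_0$. If $q(v)\le0$, then $\|Sv\|\le\Lambda v_++av_-\le(\Lambda\eta+a)\|v\|$, which gives $(b)$. \epf

\paragraph{$\rhd$ Martingale $CLT$.}

\begin{theo}[\cite{HalHey}, Corollary 3.1, with the Cram\'er--Wold device]\label{ThmCLT}
For each $n$, let $(\chi_{n,j})_{j\le n}$ be square integrable vector valued $(\F_j)$-martingale increments. Assume that $\sum_j\E[\chi_{n,j}\chi_{n,j}^t|\F_{j-1}]$ converges in probability to a deterministic matrix $\Theta$. Assume also that, for every $\eps>0$, $\sum_j\E[|\chi_{n,j}|^2{\bf 1}_{\{|\chi_{n,j}|>\eps\}}|\F_{j-1}]\to0$ in probability. Then $\sum_j\chi_{n,j}$ converges in law to the centered Gaussian law with covariance $\Theta$.
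\end{theo}

\end{document}
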